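\documentclass[11pt]{amsart}

\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\As}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mod}{Mod}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Mean chords and the Nitsche bound]{Harmonic mappings of an annulus,\\ mean chords and the Nitsche bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

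\subjclass[2020]{Primary 31A05; Secondary 58E20, 30C20}
\keywords{Nitsche conjecture, harmonic mappings, maximum principle}

\begin{abstract}
Nitsche conjectured in 1962, and Iwaniec, Kovalev and Onninen proved, that $A(r,R)$ admits a harmonic homeomorphism onto $A(r_*,R_*)$ exactly when $\frac{R_*}{r_*}\ge\frac12\left(\frac Rr+\frac rR\right)$. We give a short proof, valid for every modulus and free of boundary regularity assumptions. The mean length of chords of the image curves is a subharmonic function on a rectangle. Jensen's inequality bounds it on the sides, and the maximum principle gives the theorem. The same estimate leads to the stronger bound for quadratic means and to the uniqueness of the extremal mapping, with no distinction between thin and wide annuli.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Overview}

Conformal geometry attaches a single number to the annulus
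\[
\A=A(r,R)=\{z\colon r<\abs z<R\},\qquad 0<r<R<\infty,
\]
namely $\Mod\A=\log\frac Rr$. By Schottky's theorem~\cite{Sc}, two such annuli are conformally equivalent precisely when these numbers agree. A homeomorphism whose real and imaginary parts are merely harmonic can change the modulus. It can increase it at will, but Nitsche discovered that it can decrease it only so far. His examples suggested the exact limit.

\begin{conjecture}[Nitsche~\cite{Ni}]
If there is a harmonic homeomorphism of $\A=A(r,R)$ onto $\A^*=A(r_*,R_*)$, then
\begin{equation}\label{nb}
\frac{R_*}{r_*}\ge\frac12\left(\frac Rr+\frac rR\right).
\end{equation}
\end{conjecture}

The first quantitative results are due to Lyzzaik~\cite{Ly}, Weitsman~\cite{We} and Kalaj~\cite{Ka}, the last of whom reached
\[
\frac{R_*}{r_*}\ge1+\frac12\log^2\frac Rr .
\]
Iwaniec, Kovalev and Onninen~\cite{IKO1} proved~\eqref{nb} for $\Mod\A\le3/2$, by means of differential operators acting on quadratic means and a sequence of quadratic forms. They removed the restriction in~\cite{IKO2}. That proof treats thin and wide annuli separately, and it rests on an inequality between the Jacobian and the energy of harmonic self-maps of a disk.

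A much shorter argument was found recently by Deng, Li, Liu and Ma~\cite{DLLM}. They represent the mapping by Poisson integrals, prove that the annular Poisson kernels are monotone in the angle, choose a Borel right inverse of $h/\abs h$, and apply a contraction theorem for couplings on the sphere. For continuous kernels, an equivalent contraction theorem for mean width is due to Zhong and Kalaj; see~\cite[Remark~1.5]{DLLM}.

\subsection{The Nitsche bound}
Our aim is a simpler proof of the following theorem. Its case $\Mod\A\le3/2$ is the main result of~\cite{IKO1}.

\begin{theorem}\label{thmain}
A harmonic homeomorphism of $A(r,R)$ onto $A(r_*,R_*)$ exists if and only if~\eqref{nb} holds.
\end{theorem}

Rescale so that $r=r_*=1$, and put $C_\rho=\{z\colon\abs z=\rho\}$. Join the points $h(e^{t+i(\theta-s)})$ and $h(e^{t+i(\theta+s)})$ by a chord, and average its length over $\theta$. The result is subharmonic in $(t,s)$, so the maximum principle bounds it by the same quantity for the radial harmonic mapping with the same boundary radii. As $s\to0$, we find that the radial mapping makes the image of each circle $C_\rho$ longest. But the image must be long enough to surround the unit disk, and this forces~\eqref{nb}. The complete proof occupies Sections~\ref{secback}--\ref{secmain}. It involves no kernels, couplings, measurable selections or Fourier series.

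The closest earlier work is~\cite{DLLM}. Inequality~\eqref{three} below and the final passage to the inner circle are taken from there; what differs is the way to~\eqref{three}. The method of~\cite{DLLM} reaches further than ours, since it covers all dimensions and noninjective mappings. Treating the half-width of an arc as a second variable for subharmonicity is the idea behind Baernstein's star function~\cite{Ba}. Averages of chords go back to L\"uk\H{o}~\cite{Lu} and, for monotone mappings of the circle, to Hall~\cite{Hall}. Lengths of the images of concentric circles were used for minimal annuli by Osserman and Schiffer~\cite{OS}.

As in~\cite{IKO1,IKO2}, the outer boundary of the target may be arbitrary. Let $\A=A(1,R)$, and let $\As$ be a doubly connected domain whose complement in the Riemann sphere has the closed unit disk as a component. Write $\Ha(\A,\As)$ for the harmonic homeomorphisms of $\A$ onto $\As$ that preserve the orientation and the order of the boundary components. For such $h$ set
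\[
R_*(h)=\liminf_{\rho\nearrow R}\Big(\fint_{C_\rho}\abs h^2\Big)^{1/2},
\]
where the barred integral is an average.

\begin{theorem}\label{thgen}
Every $h\in\Ha(\A,\As)$ satisfies $R_*(h)\ge\frac12\left(R+\frac1R\right)$.
\end{theorem}

\subsection{Extremal mappings}
The radial mappings mentioned above are
\begin{equation}\label{radial}
N_v(z)=\frac{1+v}2\,z+\frac{1-v}{2\bar z}=(\cosh t+v\sinh t)\,e^{i\theta},\qquad z=e^{t+i\theta}.
\end{equation}
They are injective on $\abs z>1$ when $v\ge0$. The critical one is $N_0$.

\begin{theorem}[Uniqueness]\label{thuni}
Equality holds in Theorem~\ref{thgen} if and only if $h=\alpha N_0$ with $\abs\alpha=1$. In particular, if $\A^*=A(1,R_*)$ with $R_*=\frac12\left(R+\frac1R\right)$, then $\Ha(\A,\A^*)=\{\alpha N_0\colon\abs\alpha=1\}$.
\end{theorem}

Theorems~\ref{thmain}--\ref{thuni} were first obtained in this generality in~\cite{IKO2}, and only their proofs are new here. They contain Theorems~1.2--1.6 of~\cite{IKO1}. The remaining Theorem~1.7 of that paper is recovered in Remark~\ref{speed}.

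\section{Background}\label{secback}

Put $T=\log R$ and write $h(t,\theta)$ for $h(e^{t+i\theta})$. A harmonic function on $\A$ thus becomes a harmonic function on the strip $0<t<T$ with period $2\pi$ in $\theta$. From now on $\fint$ denotes the average over a period. The Nitsche bound reads $R_*\ge\cosh T$.

If $h$ is a homeomorphism of $\A$ onto $\A^*=A(1,R_*)$, then $\abs h$ tends to $1$ at one boundary circle and to $R_*$ at the other, and the curves $h(C_\rho)$ have winding number $\pm1$ about the origin. The substitutions $h(z)\mapsto h(R/\bar z)$ and $h\mapsto\bar h$ preserve harmonicity. So it suffices to study $\Ha(\A,\A^*)$.

For any $h\in\Ha(\A,\As)$ we have $\abs h>1$ in $\A$ and $\abs h\to1$ at $C_1$, and the winding number is $+1$. Moreover, the curves $h^{-1}(C_c)$ approach $C_1$ as $c\searrow1$. Indeed, given $\rho$, a thin collar $A(1,1+\delta)\subset\As$ misses $h(C_\rho)$. Its preimage is connected and has points arbitrarily near $C_1$, so it lies inside $C_\rho$. When $\As=\A^*$, the curves $h^{-1}(C_c)$ likewise approach $C_R$ as $c\nearrow R_*$.

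We use Fatou's theorem in the following form: a harmonic function on $\A$ that is bounded near a boundary circle has radial limits at almost every point of that circle. This reduces to the case of a disk, because the function is the sum of a multiple of $\log\abs z$, a harmonic function on $\abs z<R$, and a harmonic function on $\{\abs z>1\}\cup\{\infty\}$; see~\cite{ABR}.

\begin{definition}
A \emph{monotone loop of radius $c\ge0$} is a function $ce^{i\psi(\theta)}$, where $\psi$ is real and nondecreasing on a $2\pi$-periodic set of full measure, and $\psi(\theta+2\pi)=\psi(\theta)+2\pi$. Jumps are allowed.
\end{definition}

The next fact is familiar for mappings of a disk~\cite[Chapter~3]{Du}.

\begin{lemma}\label{lembdry}
Let $h\in\Ha(\A,\As)$. As $t\searrow0$, the functions $h(t,\cdot)$ converge in $L^1(0,2\pi)$ to a monotone loop of radius $1$. If $\As=\A^*$, then as $t\nearrow T$ they converge in $L^1(0,2\pi)$ to a monotone loop of radius $R_*$.
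\end{lemma}

\begin{proof}
Let $\Psi$ be a continuous branch of $\arg h$ on the strip, so that $\Psi-\theta$ is periodic. By Fatou's theorem $h(t,\theta)$ has a unimodular limit as $t\searrow0$ for almost every $\theta$. For these $\theta$ the limit $\psi(\theta)=\lim_{t\searrow0}\Psi(t,\theta)$ exists, and $h(t,\cdot)\to e^{i\psi}$ in $L^1$ by bounded convergence.

Take two such angles $\theta_1<\theta_2$. For $c>1$ close to $1$, lift the curve $\varphi\mapsto h^{-1}(ce^{i\varphi})$, $\varphi\in\R$, to a path $(t(\varphi),\theta(\varphi))$ in the strip along which $\Psi=\varphi$. Since $\Psi-\theta$ is bounded on this path, $\theta(\varphi)$ runs from $-\infty$ to $+\infty$. Hence it takes the value $\theta_1$ at some $\varphi_1$ and the value $\theta_2$ at some $\varphi_2>\varphi_1$. Thus
\[
\Psi(t(\varphi_1),\theta_1)<\Psi(t(\varphi_2),\theta_2).
\]
Letting $c\searrow1$ gives $\psi(\theta_1)\le\psi(\theta_2)$. At the outer circle argue in the same way, with $c\nearrow R_*$.
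\end{proof}

\section{Circular means of chords}\label{secchord}

\begin{lemma}\label{lemchord}
If $f$ is a monotone loop of radius $c$, then
\[
\fint\abs{f(\theta+s)-f(\theta-s)}\,d\theta\le2c\sin s,\qquad0\le s\le\pi .
\]
\end{lemma}

\begin{proof}
The integrand is $2c\sin\sigma(\theta)$, where $\sigma(\theta)=\frac12[\psi(\theta+s)-\psi(\theta-s)]$ lies in $[0,\pi]$. The average of $\sigma$ is $s$, because $\psi(\theta)-\theta$ is periodic. Since the sine is concave on $[0,\pi]$, Jensen's inequality applies.
\end{proof}

\begin{proposition}\label{proplength}
Let $u$ be a complex harmonic function on $\A$. Suppose that $u(t,\cdot)$ converges in $L^1(0,2\pi)$ to a monotone loop of radius $a$ as $t\searrow0$, and to one of radius $b$ as $t\nearrow T$. Then
\begin{equation}\label{length}
\fint\abs{u_\theta(t,\theta)}\,d\theta\le\ell(t):=\frac{a\sinh(T-t)+b\sinh t}{\sinh T},\qquad0<t<T.
\end{equation}
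\end{proposition}

\begin{proof}
Let $u(0,\cdot)$ and $u(T,\cdot)$ denote the two loops, and consider the mean chord
\[
F(t,s)=\fint\abs{u(t,\theta+s)-u(t,\theta-s)}\,d\theta,\qquad0\le t\le T,\quad0\le s\le\pi .
\]
It is continuous on this closed rectangle, since $u(t,\cdot+s)$ depends continuously on $(t,s)$ in $L^1$. For each $\theta$ the difference $u(t,\theta+s)-u(t,\theta-s)$ is harmonic in $(t,s)$. So $F$, an average of moduli of harmonic functions, is subharmonic inside the rectangle.

The function $2\ell(t)\sin s$ is harmonic, because $\ell''=\ell$. It majorizes $F$ on the sides $t=0$ and $t=T$ by Lemma~\ref{lemchord}, and both functions vanish on the sides $s=0$ and $s=\pi$. By the maximum principle,
\[
F(t,s)\le2\ell(t)\sin s
\]
throughout. Divide by $2s$ and let $s\searrow0$.
\end{proof}

\section{Proof of Theorem~\ref{thmain}}\label{secmain}

Let $h\in\Ha(\A,\A^*)$. Since $\abs h>1$ and the winding number is $1$,
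\[
1=\frac1i\fint\frac{h_\theta}h\le\fint\abs{h_\theta}\qquad\text{for }0<t<T.
\]
By Lemma~\ref{lembdry}, Proposition~\ref{proplength} applies to $h$ with $a=1$ and $b=R_*$. Therefore
\begin{equation}\label{three}
\sinh T\le\sinh(T-t)+R_*\sinh t,\qquad0<t<T,
\end{equation}
and so
\[
R_*\ge\lim_{t\searrow0}\frac{\sinh T-\sinh(T-t)}{\sinh t}=\cosh T .
\]

Conversely, if $R_*\ge\cosh T$, choose $v\ge0$ with $\cosh T+v\sinh T=R_*$. Then $\cosh t+v\sinh t$ increases strictly from $1$ to $R_*$ on $[0,T]$, so the mapping $N_v$ in~\eqref{radial} is a harmonic homeomorphism of $\A$ onto $\A^*$.\qed

\section{Proof of Theorem~\ref{thgen}}\label{secgen}

We may assume that $R_*(h)<\infty$. Following~\cite{IKO2}, we use both the quadratic mean of $h$ and the area enclosed by $h(C_\rho)$. Each gives a linear inequality for the outer boundary values, and one combination of the two works for every $T$.

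\subsection{Orthogonal decomposition}
Write $h(t,\theta)=\sum_{n\in\Z}c_n(t)e^{in\theta}$. Harmonicity gives $c_n''=n^2c_n$, so
\[
c_n=f_nA_n+g_nB_n,\qquad A_n(t)=\frac{\sinh n(T-t)}{\sinh nT},\qquad B_n(t)=\frac{\sinh nt}{\sinh nT}.
\]
Here and below, expressions at $n=0$ are understood as limits. The numbers $f_n=c_n(0)$ are the Fourier coefficients of the inner loop $f$ from Lemma~\ref{lembdry}, and $g_n=c_n(T)$. By Parseval's identity and Fatou's lemma,
\begin{equation}\label{norms}
\sum\abs{f_n}^2=1,\qquad\sum\abs{g_n}^2\le R_*(h)^2 .
\end{equation}

The Jordan curve $h(t,\cdot)$ winds once around the closed unit disk. Its quadratic mean is $\sum\abs{c_n}^2$, and it encloses the area $\pi\im\fint\bar hh_\theta=\pi\sum n\abs{c_n}^2$. Hence
\begin{equation}\label{two}
\sum\abs{c_n(t)}^2\ge1,\qquad\sum n\abs{c_n(t)}^2\ge1,\qquad0<t<T.
\end{equation}

Put
\[
b_n=B_n'(0)=\frac n{\sinh nT},\qquad S_0=\re\sum b_n\bar f_ng_n,\qquad S_1=\re\sum nb_n\bar f_ng_n .
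\]
We have $0\le A_n(t)\le e^{-\abs nt}$. Also, $B_n$ is convex with $B_n(0)=0$, so
\[
0\le\frac{B_n(t)}t\le\frac{B_n(T/2)}{T/2}=\frac1{T\cosh(nT/2)},\qquad0<t\le T/2 .
\]
Expanding $\abs{c_n}^2$ and using dominated convergence, we obtain, as $t\searrow0$,
\begin{align}
\sum\abs{c_n}^2&=\sum A_n^2\abs{f_n}^2+2tS_0+o(t),\label{exp0}\\
\sum n\abs{c_n}^2&=\sum nA_n^2\abs{f_n}^2+2tS_1+o(t).\label{exp1}
\end{align}

\subsection{Two linear inequalities}

\begin{lemma}\label{lemS}
$S_1\ge\coth T$ and $S_0\ge\coth T$.
\end{lemma}

\begin{proof}
The harmonic function $u=\sum f_nA_n(t)e^{in\theta}$ tends in $L^2$ to $f$ as $t\searrow0$ and to $0$ as $t\nearrow T$. So Proposition~\ref{proplength} applies with $a=1$ and $b=0$. By the isoperimetric inequality~\cite{Hu}, a closed curve of length $L$, simple or not, has signed area at most $L^2/4\pi$. Thus
\begin{equation}\label{area}
\sum nA_n^2\abs{f_n}^2=\im\fint\bar uu_\theta\le\Big(\fint\abs{u_\theta}\Big)^2\le A_1(t)^2 .
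\end{equation}
Since $A_1(t)^2=1-2t\coth T+o(t)$, the bound for $S_1$ follows from~\eqref{two} and~\eqref{exp1}.

Letting $t\searrow0$ in~\eqref{two} and~\eqref{exp1} also shows that $\sum\abs n\abs{f_n}^2\ge1$. The function $m(x)=x\coth xT$ is even, and it is convex because $(x\coth x)''=2(x\coth x-1)/\sinh^2x>0$. Consequently $m'(1)>0$ and $m(n)\ge m(1)+m'(1)(\abs n-1)$. Note that $A_n'(0)=-m(n)$. Now~\eqref{two}, \eqref{exp0} and Fatou's lemma give
\begin{equation}\label{S0}
S_0\ge\liminf_{t\searrow0}\sum\frac{1-A_n^2}{2t}\abs{f_n}^2\ge\sum m(n)\abs{f_n}^2\ge m(1)=\coth T.
\end{equation}
\end{proof}

Inequality~\eqref{area} is an annular counterpart of the area contraction theorem of Koh and Kovalev~\cite{KK} for the disk.

\subsection{Conclusion of the proof}
Let $w_n=1+n(\cosh T-1)$. We claim that
\begin{equation}\label{weights}
\abs{w_n}b_n\le\coth T,\qquad\text{with equality only for }n=1.
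\end{equation}
For $n=0$ this says that $1/T<\coth T$. For $n\ge1$, Bernoulli's inequality gives $w_n\le\cosh^nT$, strictly if $n\ge2$, and the binomial expansion of $(\cosh T\pm\sinh T)^n$ gives $\sinh nT\ge n\sinh T\cosh^{n-1}T$. For $n\le-1$ we have $\abs{w_n}<w_{-n}$ and $b_n=b_{-n}$. This proves~\eqref{weights}.

Lemma~\ref{lemS}, the Cauchy--Schwarz inequality, \eqref{norms} and~\eqref{weights} yield
\begin{equation}\label{final}
\begin{split}
\cosh T\coth T&\le S_0+(\cosh T-1)S_1=\re\sum w_nb_n\bar f_ng_n\\
&\le\Big(\sum w_n^2b_n^2\abs{f_n}^2\Big)^{1/2}R_*(h)\le R_*(h)\coth T .
\end{split}
\end{equation}
Hence $R_*(h)\ge\cosh T$.\qed

\section{Proof of Theorem~\ref{thuni}}

Clearly $R_*(\alpha N_0)=\cosh T$. Conversely, if $R_*(h)=\cosh T$, then equality holds throughout~\eqref{final}. By~\eqref{weights}, $f_n=0$ for $n\ne1$, so $\abs{f_1}=1$ and $\re(\bar f_1g_1)=\cosh T$. In view of~\eqref{norms}, this forces $g_1=f_1\cosh T$ and $g_n=0$ for $n\ne1$. Thus
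\[
h=f_1(A_1+B_1\cosh T)\,e^{i\theta}=f_1e^{i\theta}\cosh t=f_1N_0 .
\]
The last assertion of the theorem follows because $R_*(h)=R_*$ for every $h\in\Ha(\A,\A^*)$.\qed

\begin{remark}\label{speed}
Suppose that $h\in\Ha(\A,\As)$ has $f_0=0$ and initial speed $v$, meaning that $\frac d{d\rho}\big(\fint_{C_\rho}\abs h^2\big)^{1/2}\to v$ as $\rho\searrow1$. Then $\sum\abs{c_n}^2=1+2vt+o(t)$, and~\eqref{S0} improves to $S_0\ge v+\coth T$. For $n\ne0$ we have $b_n\le1/\sinh T$, with equality only when $n=\pm1$. By Cauchy--Schwarz,
\[
R_*(h)\ge\cosh T+v\sinh T=R_*(N_v).
\]
Equality requires $g_n=R_*(h)f_n$ for all $n$ and $f=f_1e^{i\theta}+f_{-1}e^{-i\theta}$. Here $f_1f_{-1}=0$ since $\abs f=1$, and $f_1\ne0$ since the winding number is $1$. So $h=f_1N_v$. Applied to the restrictions of $h$ to $A(1,\rho)$, with $v=\frac{1-\lambda}{1+\lambda}$, this is Theorem~1.7 of~\cite{IKO1}.
\end{remark}

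\begin{thebibliography}{99}

\bibitem{ABR}
S. Axler, P. Bourdon, and W. Ramey, \textit{Harmonic function theory}, 2nd ed., Graduate Texts in Mathematics 137, Springer, New York, 2001.

\bibitem{Ba}
A. Baernstein II, \textit{Integral means, univalent functions and circular symmetrization}, Acta Math. \textbf{133} (1974), 139--169.

\bibitem{DLLM}
B. Deng, J. Li, Y. Liu, and X.-N. Ma, \textit{The higher-dimensional Nitsche conjecture: sharp bounds and rigidity}, arXiv:2608.27303 (2026).

\bibitem{Du}
P. Duren, \textit{Harmonic mappings in the plane}, Cambridge Tracts in Mathematics 156, Cambridge University Press, Cambridge, 2004.

\bibitem{Hall}
R. R. Hall, \textit{On an inequality of E. Heinz}, J. Analyse Math. \textbf{42} (1982/83), 185--198.

\bibitem{Hu}
A. Hurwitz, \textit{Sur quelques applications g\'eom\'etriques des s\'eries de Fourier}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{19} (1902), 357--408.

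\bibitem{IKO1}
T. Iwaniec, L. V. Kovalev, and J. Onninen, \textit{Harmonic mappings of an annulus, Nitsche conjecture and its generalizations}, Amer. J. Math. \textbf{132} (2010), 1397--1428. Theorem numbers refer to the preprint of March 2009, arXiv:0903.2665.

\bibitem{IKO2}
T. Iwaniec, L. V. Kovalev, and J. Onninen, \textit{The Nitsche conjecture}, J. Amer. Math. Soc. \textbf{24} (2011), 345--373.

\bibitem{Ka}
D. Kalaj, \textit{On the Nitsche conjecture for harmonic mappings in $\R^2$ and $\R^3$}, Israel J. Math. \textbf{150} (2005), 241--251.

\bibitem{KK}
N.-T. Koh and L. V. Kovalev, \textit{Area contraction for harmonic automorphisms of the disk}, Bull. Lond. Math. Soc. \textbf{43} (2011), 91--96.

\bibitem{Lu}
G. L\"uk\H{o}, \textit{On the mean length of the chords of a closed curve}, Israel J. Math. \textbf{4} (1966), 23--32.

\bibitem{Ly}
A. Lyzzaik, \textit{The modulus of the image annuli under univalent harmonic mappings and a conjecture of Nitsche}, J. London Math. Soc. (2) \textbf{64} (2001), 369--384.

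\bibitem{Ni}
J. C. C. Nitsche, \textit{On the module of doubly-connected regions under harmonic mappings}, Amer. Math. Monthly \textbf{69} (1962), 781--782.

\bibitem{OS}
R. Osserman and M. Schiffer, \textit{Doubly-connected minimal surfaces}, Arch. Rational Mech. Anal. \textbf{58} (1975), 285--307.

\bibitem{Sc}
F. Schottky, \textit{Ueber die conforme Abbildung mehrfach zusammenh\"angender ebener Fl\"achen}, J. Reine Angew. Math. \textbf{83} (1877), 300--351.

\bibitem{We}
A. Weitsman, \textit{Univalent harmonic mappings of annuli and a conjecture of J. C. C. Nitsche}, Israel J. Math. \textbf{124} (2001), 327--331.

\end{thebibliography}

\end{document}
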